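\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Rel}{Rel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{frontmatter}
\title{Expansive Dynamics along Irrational Directions and Curves\\ in Higher-Dimensional Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular automaton is pre-expansive along a curve if an observer who follows the curve with a window of fixed size detects every finite perturbation of every configuration. In dimension $d\geq 2$, this is known to be impossible for Abelian cellular automata and an observer at rest. We show that it becomes possible for a moving observer, and we find exactly which velocities are allowed: some Abelian cellular automaton is pre-expansive along the direction $v\in\R^d$ if and only if $1,v_1,\dots,v_d$ span a $\Q$-vector space of dimension at least $d$. One automaton serves for all such directions up to any prescribed speed. In the plane we also classify the algebraic curves in this range of speeds: the automaton is pre-expansive along all of them, parabolas included, except those which stay at bounded distance from a rational line.
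\end{abstract}

\begin{keyword}
cellular automata, topological dynamics, directional dynamics, pre-expansivity
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Positive expansivity is the strongest form of instability in K\r{u}rka's classification of cellular automata (CA) \cite{Kurka}: the whole initial configuration can be recovered from the history of finitely many cells. M.~Sablik \cite{Sablik} allowed these cells to move at constant velocity, and Delacourt, Poupet, Sablik and Theyssier \cite{DPST} allowed them to follow any curve. The constructions of \cite{DPST} show that parabolas and irrational slopes matter for equicontinuous dynamics in dimension one. Among the problems listed at the end of that paper are the description of the curves with expansive dynamics and the extension of the theory to higher dimensions. The present paper is about expansive dynamics along curves in higher dimensions.

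Two negative results stand in the way. Shereshevsky \cite{Shereshevsky} proved that no CA of dimension $d\geq2$ is positively expansive. Gajardo, Nesme and Theyssier \cite{GNT} therefore introduced \emph{pre-expansivity}, in which the observer only has to separate configurations that differ in finitely many cells. They proved that even this fails for all Abelian CA of dimension $d\geq2$. Their positive results in the plane concern perturbations of a prescribed number of cells. Another substitute, the quasi-expansivity of \cite{FDW}, observes an infinite strip.

We show that the obstruction of \cite{GNT} depends on the arithmetic of the observer's velocity. In the plane, given any bound on the speed, there is a linear CA on a full shift which, within that bound, is \emph{pre-expansive along every irrational direction and along no rational direction}. It is also pre-expansive along the parabola $t\mapsto(\sqrt t,0)$, although it is not so for an observer at rest. In dimension $d$, the velocity may satisfy one rational relation but not two independent ones, and this is optimal among all Abelian CA. The precise statement is Theorem~\ref{thm:main}.

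This picture is very different from the familiar ones. Expansive directions form open sets \cite{BL,Sablik}, so rational directions suffice to detect them. Here the relevant set has full measure in a ball and contains no rational point. Moreover, the role of curves is not produced by a system of signals built for the purpose: our automaton is a shifted power of the sum modulo $p$ over the vertices of a unit cube.

The difficulty is that the space-time diagram of a finite perturbation is mostly empty (for Pascal's triangle along random paths, see \cite{AP}). The observer must pass within a fixed distance of a non-zero site, however large the perturbation is. We first choose a time digit by digit so as to come close to such a site at the scale of the perturbation. We then correct many digits slightly so as to come close at the scale of one cell. The first step is in the spirit of the digit constructions of Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS}. The second adapts to several dimensions the pigeonhole and rescaling arguments used for sums of powers of a real number \cite{Drobot,EK}.

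We do not settle the question, left open in \cite{GNT}, of whether some non-Abelian CA on a full shift over $\Z^2$ is pre-expansive for an observer at rest.

Section~\ref{sec:def} fixes notation. The remaining material is divided as follows:
\begin{itemize}
\item section~\ref{sec:theory} defines pre-expansivity along a curve and states the classification;
\item section~\ref{sec:construction} contains the main construction, for curves whose velocity stays near one well-chosen vector;
\item section~\ref{sec:all} removes this restriction and treats lines and algebraic curves;
\item section~\ref{sec:negative} proves the matching impossibility result for all Abelian CA.
\end{itemize}

\section{Some definitions}
\label{sec:def}

\subsection{Space considerations}

\paragraph{Configurations} Throughout, $d\geq2$ and $|\cdot|$ is the maximum norm. Let $\A$ be a finite set with at least two elements. Two configurations of $\A^{\Z^d}$ are \emph{asymptotic} if they differ in finitely many cells. When $\A$ is an Abelian group, a configuration is \emph{finite} if it is asymptotic to the zero configuration.

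\paragraph{Rational relations} For $w\in\R^n$, put
\[
\Rel(w)=\{\ell\in\Z^n:\ell\cdot w\in\Q\},\qquad
V(w)=\{u\in\R^n:\ell\cdot u=0\text{ for all }\ell\in\Rel(w)\}.
\]
The \emph{irrationality} of $w$ is
\[
\irr(w)=\dim V(w)=\dim_\Q(\Q+\Q w_1+\dots+\Q w_n)-1 .
\]
The two expressions agree by the rank formula for the map $\ell\mapsto\ell\cdot w$ from $\Q^n$ to $\R/\Q$. Thus $\irr(w)=0$ exactly when $w\in\Q^n$. Kronecker's theorem says that if $\irr(w)=n$, the positive multiples of $w$ are dense in $\R^n/\Z^n$.

\subsection{Time considerations}

\paragraph{Cellular automata} A CA is a continuous map $F:\A^{\Z^d}\to\A^{\Z^d}$ commuting with the translations. A \emph{site} is a pair $(a,t)\in\Z^d\times\N$, and the \emph{space-time diagram} of $x$ gives the value $F^t(x)_a$ to this site. A CA is \emph{Abelian} if $\A$ is an Abelian group and $F$ is a group endomorphism.

\paragraph{Linear CA} For a prime $p$, we identify a finite configuration $g\in\Fp^{\Z^d}$ with the Laurent polynomial $\sum_ag_aX^a$, where $X^a=X_1^{a_1}\cdots X_d^{a_d}$. Multiplication by a Laurent polynomial $f$ extends to an Abelian CA on $\Fp^{\Z^d}$, which we call the \emph{linear CA of polynomial $f$}. If $q$ is a power of $p$, then
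\begin{equation}\label{eq:frob}
f(X_1,\dots,X_d)^q=f(X_1^q,\dots,X_d^q).
\end{equation}

\section{Pre-expansivity along an arbitrary curve}
\label{sec:theory}

\subsection{Tubes and perturbations}

A \emph{curve} is a continuous map $\gamma:[0,\infty)\to\R^d$. Taking integer parts at integer times gives a curve in the sense of \cite{DPST}. The \emph{tube of radius $R$} along $\gamma$ is the set of sites $(a,t)$ with $|a-\gamma(t)|\leq R$.

\begin{definition}
A CA is \emph{pre-expansive along $\gamma$} if there is $R$ such that the space-time diagrams of any two distinct asymptotic configurations differ somewhere in the tube of radius $R$ along $\gamma$.
\end{definition}

The radius is not allowed to depend on the configurations. For $\gamma=0$ this is the notion of \cite{GNT}. For an Abelian CA, it says that no non-zero finite configuration has a diagram vanishing on the tube.

Write $\gamma_1\sim\gamma_2$ if $\gamma_1-\gamma_2$ is bounded. Pre-expansivity depends only on the class of the curve. For $v\in\R^d$, let $\gamma_v(t)=tv$. We call a curve \emph{algebraic} if its coordinates are semialgebraic functions of $t$.

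\subsection{The classification}

\begin{theorem}\label{thm:main}
For every $d\geq2$ there is a prime $p$ such that, for every $M>0$, some linear CA $G$ on $\Fp^{\Z^d}$ has the following properties.
\begin{enumerate}
\item For $|v|\leq M$, $G$ is pre-expansive along $\gamma_v$ if and only if $\irr(v)\geq d-1$.
\item Suppose $d=2$, and let $\gamma$ be an algebraic curve with $\limsup|\gamma(t)|/t\leq M$. Then $G$ is pre-expansive along $\gamma$ if and only if there is no $v\in\Q^2$ with $\gamma\sim\gamma_v$.
\end{enumerate}
Furthermore, no Abelian CA is pre-expansive along a curve $\gamma\sim\gamma_v$ with $\irr(v)\leq d-2$.
\end{theorem}

\begin{remark}
Some bound on the speed is unavoidable. An observer who is faster than the radius of the automaton never sees a perturbation placed far enough behind him.
\end{remark}

The positive assertions will be proved for a larger family of curves.

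\begin{definition}\label{def:adm}
A curve $\gamma$ is \emph{admissible with limit velocity $v$} if it is of class $C^1$ for large $t$, if $\gamma'(t)\to v$, and if one of the following holds:
\begin{enumerate}
\item[(a)] $\irr(v)\geq d-1$;
\item[(b)] $v\in\Q^d$ and $\gamma'(t)=v+t^{-\beta}(c+o(1))$, where $0<\beta<1$ and the coordinates of $c\in\R^d$ span a $\Q$-vector space of dimension at least $d-1$.
\end{enumerate}
\end{definition}

\section{Pre-expansive dynamics: the main construction}
\label{sec:construction}

We choose the following constants, which depend only on $d$.
\begin{itemize}
\item A vector $v_0\in[2/5,3/5]^d$ with $\irr(v_0)=d$.
\item An integer $L$ such that every point of $\R^d/\Z^d$ is within $1/50$ of one of $v_0,2v_0,\dots,Lv_0$. By translation, any $L$ consecutive multiples of $v_0$ have the same property.
\item A prime $p\geq\max(20^{2d+1},\,8L+4)$.
\item The numbers $s=\lfloor p/20\rfloor$ and $\delta=1/(100p)$.
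\end{itemize}
Let $F$ be the linear CA on $\Fp^{\Z^d}$ of polynomial
\[
f=(1+X_1)(1+X_2)\cdots(1+X_d).
\]
Call a curve \emph{steady} if it is $C^1$ and $|\gamma'(t)-v_0|\leq\delta$ for all $t$. The goal of this section is the following statement.

\begin{prop}\label{prop:steady}
$F$ is pre-expansive along every steady admissible curve, with radius $R=1$.
\end{prop}

\subsection{Good sites and central digits}

A site $(a,t)\in\N^d\times\N$ has a base $p$ expansion $\sum_kp^k(b_k,e_k)$, with \emph{digits} $(b_k,e_k)\in\{0,\dots,p-1\}^d\times\{0,\dots,p-1\}$. The site is \emph{good} if the coefficient $\prod_i\binom{t}{a_i}$ of $X^a$ in $f^t$ is non-zero modulo $p$. By Lucas' theorem, this holds exactly when each of its digits $(b,e)$ has all coordinates of $b$ at most $e$.

A digit $(b,e)$ is \emph{central} if
\[
p/2\leq e\leq3p/4\qquad\text{and}\qquad b\in[\,p/10,\ e-p/10\,]^d .
\]
Changing each entry of a central digit by at most $s$ gives a pair $(b',e')$ with $e'<p$ and $b'\in[0,e']^d$. No carry is created, and we obtain:

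\begin{lemma}\label{lem:slack}
Suppose that $(a,t)$ has $n$ digits, all central. Then $(a,t)+\sum_{k<n}p^kz_k$ is a good site for all $z_0,\dots,z_{n-1}\in\{-s,\dots,s\}^{d+1}$.
\end{lemma}

Given a curve $\gamma$, the \emph{offset at scale $k$} of a site is
\[
\rho_k(a,t)=p^{-k}\gamma(p^kt)-a .
\]
It measures, in units of $p^k$, the position of the curve relative to the site $p^k(a,t)$.

\subsection{Following the curve}

\begin{lemma}\label{lem:step}
Let $\gamma$ be steady, let $k\geq0$, and suppose $|\rho_{k+1}(a,t)|\leq1/24$. For every $y\in\R^d$ with $|y|\leq1/10$ there is a central digit $(b,e)$ such that
\[
|\rho_k(pa+b,\,pt+e)-y|\leq1/30 .
\]
At least two values of $e$ are possible.
\end{lemma}

\begin{proof}
Put $\rho=\rho_{k+1}(a,t)$. The interval $[p/2,3p/4]$ contains $2L$ consecutive integers. For at least two of them, $e$, there is $b\in\Z^d$ with
\[
|p\rho+ev_0-y-b|\leq1/50 .
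\]
Since the coordinates of $v_0$ lie in $[1/3,2/3]$, both $b_i$ and $e-b_i$ are at least
\[
e/3-p/24-1\geq p/8-1\geq p/10 .
\]
So $(b,e)$ is central. Finally,
\[
\rho_k(pa+b,pt+e)=p\rho-b+p^{-k}\bigl(\gamma(p^{k+1}t+p^ke)-\gamma(p^{k+1}t)\bigr),
\]
and the last term is within $e\delta\leq1/100$ of $ev_0$. We conclude because $1/50+1/100<1/30$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\gamma$ be steady with $\gamma'(t)\to v$. Let $m\geq0$ and $|y|\leq1/10$. For uncountably many real numbers $x>0$, there are sites $(a_n,t_n)$, defined for all large $n$, such that:
\begin{itemize}
\item $(a_n,t_n)$ has $n$ digits, all central;
\item $|\rho_m(a_n,t_n)-y|\leq1/30$;
\item $t_n/p^n\to x$.
\end{itemize}
\end{lemma}

\begin{proof}
The line $\gamma_v$ is steady, and its offset at every scale is $tv-a$. Apply Lemma~\ref{lem:step} repeatedly to this line, starting from $(0,0)$, with target $0$. This produces an infinite sequence of central digits $(b_j,e_j)_{j\geq1}$ whose prefixes
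\[
(A_K,T_K)=\sum_{j=1}^Kp^{K-j}(b_j,e_j)
\]
satisfy $|T_Kv-A_K|\leq1/30$. There are two choices for $e_j$ at each step, and $e_j$ is never $0$ or $p-1$. Hence $x=\sum_je_jp^{-j}$ can take uncountably many values.

Fix one such sequence and return to the curve $\gamma$. Since $\gamma(t)/t\to v$, for fixed $K$ we have $\rho_k(A_K,T_K)\to T_Kv-A_K$ as $k\to\infty$. So there are integers $K_n<n$, tending slowly to infinity, with
\[
|\rho_{m+n-K_n}(A_{K_n},T_{K_n})|\leq1/24
\]
for all large $n$. Append $n-K_n$ digits by Lemma~\ref{lem:step}, now applied to $\gamma$, with target $y$ at the last step and $0$ at the others. The resulting site has the first two properties. The third follows from $|t_n/p^n-x|\leq p^{-K_n}$.
\end{proof}

\subsection{Fine corrections}

The precision $1/30$ cannot be improved by the last digit alone. The next lemma obtains arbitrary precision from small changes in many digits.

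For $n\in\{d,2d\}$, let $D_n\subset\Z^n\times\Z$ be the set of finite sums $\sum_{k\geq0}p^kz_k$ with $z_k\in\{-s,\dots,s\}^{n+1}$. As $s+1>p/20$ and $p\geq20^{n+1}$, we have
\begin{equation}\label{eq:surplus}
(s+1)^{n+1}>p^n .
\end{equation}

\begin{lemma}\label{lem:fine}
Let $n\in\{d,2d\}$ and $w\in\R^n$. The closure of $\{\tau w-a:(a,\tau)\in D_n\}$ contains $V(w)$.
\end{lemma}

\begin{proof}
Let $r:\R^n\times\R\to\R^n$ be the linear map $r(a,\tau)=\tau w-a$, and let $E=r(D_n)$. Then $0\in E$, $-E=E$ and $pE\subset E$. Put
\[
\Sigma=\bigcap_{j\geq0}\overline{p^jE}.
\]
We show in three steps that $V(w)\subset\Sigma$.

\emph{Step 1: $\Sigma$ is a linear subspace, and $E+\Sigma\subset\overline E$.} An element $u$ of $p^iE$ is the image under $r$ of a sum which uses only positions $k$ with $i\leq k<j$, for some $j$. Therefore $u+p^jE\subset p^iE$, and so $u+\Sigma\subset\overline{p^iE}$. Passing to limits in $u$ gives
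\[
\overline{p^iE}+\Sigma\subset\overline{p^iE}\qquad(i\geq0).
\]
It follows that $\Sigma$ is a closed subgroup. Since the sets $\overline{p^jE}$ decrease, $p\Sigma=\Sigma$. With each vector $u$, the group $\Sigma$ thus contains $\Z[1/p]\,u$, and hence $\R u$.

\emph{Step 2: there is $\varepsilon>0$ such that every $u\in E$ with $|u|<\varepsilon$ belongs to $\Sigma$.} Otherwise there is a sequence in $E\setminus\Sigma$ tending to $0$. Its orthogonal projections $u_i$ on $\Sigma^\perp$ are non-zero, tend to $0$, and lie in $E+\Sigma\subset\overline E$. For large $i$, choose $j_i$ with $1\leq|p^{j_i}u_i|<p$. Then $j_i\to\infty$ and $p^{j_i}u_i\in\overline{p^{j_i}E}$. A limit point of these vectors is a non-zero element of $\Sigma\cap\Sigma^\perp$, which is absurd.

\emph{Step 3: $V(w)\subset\Sigma$.} Let $H$ be the real span of $\Z^{n+1}\cap r^{-1}(\Sigma)$. It is a rational subspace, and $r(H)\subset\Sigma$.

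Consider the $(s+1)^{(n+1)N}$ distinct points $\sum_{k<N}p^kz_k$ with $z_k\in\{0,\dots,s\}^{n+1}$. Their differences belong to $D_n$. Their images under $r$ lie in a cube of side $O(p^N)$, which is covered by $O(p^{nN})$ cubes of side $\varepsilon/2$. By \eqref{eq:surplus}, the number of points sent into the fullest small cube tends to infinity with $N$. Taking differences, we find infinitely many $(a,\tau)\in D_n$ with $|\tau w-a|<\varepsilon$. By Step 2 they all lie in $H$. Along them $|\tau|\to\infty$ and $(a,\tau)/\tau\to(w,1)$, so $(w,1)\in H$.

Now $H$ is defined by equations $\ell\cdot a=c\tau$ with $\ell\in\Z^n$ and $c\in\Z$. Since $(w,1)$ satisfies them, each such $\ell$ belongs to $\Rel(w)$. If $u\in V(w)$, then $(-u,0)$ satisfies all the equations. Hence $u=r(-u,0)\in\Sigma$.
\end{proof}

\subsection{A hyperplane of offsets}

For a curve $\gamma$ and $m\geq0$, let $\Lambda_m$ be the set of limits of sequences $\rho_m(a_n,t_n)$, where the sites $(a_n,t_n)$ are good and $t_n\to\infty$. It is a closed subset of $\R^d$.

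\begin{prop}\label{prop:hyperplane}
Let $\gamma$ be steady and admissible. There is a subspace $W\subset\R^d$ of dimension at least $d-1$ with the following property. For every $m\geq0$ and every $y$ with $|y|\leq1/10$, there is $\rho_*$ such that
\[
|\rho_*-y|\leq1/30\qquad\text{and}\qquad\rho_*+W\subset\Lambda_m .
\]
\end{prop}

\begin{proof}
Let $v$ be the limit velocity and put $q=p^m$. We treat the two cases of Definition~\ref{def:adm} separately.

\emph{Case (a).} Take $W=V(v)$. Let $(a_n,t_n)$ be given by Lemma~\ref{lem:descent}, and pass to a subsequence along which $\rho_m(a_n,t_n)$ converges to some $\rho_*$. Fix $(a,\tau)\in D_d$. For large $n$, the site $(a_n+a,t_n+\tau)$ is good by Lemma~\ref{lem:slack}. Since $\gamma'\to v$, its offset at scale $m$ tends to $\rho_*+\tau v-a$. Lemma~\ref{lem:fine} and the closedness of $\Lambda_m$ give the result.

\emph{Case (b).} Let $W$ be the orthogonal complement of $\{\ell\in\Z^d:\ell\cdot c=0\}$. Its dimension is that of the $\Q$-span of the coordinates of $c$, so it is at least $d-1$. Here $V(v)=\{0\}$, and we must change the time by an amount large enough for the deviation from $\gamma_v$ to be felt.

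Put $N_n=\lfloor\beta n\rfloor$, and restrict $n$ to a subsequence along which $p^{N_n-\beta n}$ tends to some $\kappa\in[1/p,1]$. For all but countably many real $\lambda$, no $\ell\in\Z^d$ with $\ell\cdot c\neq0$ satisfies $\lambda\,\ell\cdot c\in\Q$, and then $V(\lambda c)=W$. We can therefore choose $x$ in Lemma~\ref{lem:descent} so that
\[
\lambda=\kappa\,(qx)^{-\beta}
\]
satisfies $V(\lambda c)=W$. Take the corresponding sites $(a_n,t_n)$, and pass to a further subsequence along which $\rho_m(a_n,t_n)\to\rho_*$. Note that $p^{N_n}(qt_n)^{-\beta}\to\lambda$ and $p^{N_n}=o(t_n)$.

Fix $(a,a',\tau)\in D_{2d}$, with $a,a'\in\Z^d$, such that $\tau v=a$. Consider the sites
\[
(\hat a_n,\hat t_n)=(a_n,t_n)+p^{N_n}(a,\tau)+(a',0).
\]
Both $N_n$ and $n-N_n$ tend to infinity. So for large $n$ the two added terms affect disjoint sets of digit positions, all below $n$, and $(\hat a_n,\hat t_n)$ is good by Lemma~\ref{lem:slack}. Using $\tau v=a$, we get
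\begin{align*}
\rho_m(\hat a_n,\hat t_n)-\rho_m(a_n,t_n)
&=\frac1q\int_{qt_n}^{q\hat t_n}(\gamma'(t)-v)\,dt-a'\\
&=\tau\,p^{N_n}(qt_n)^{-\beta}(c+o(1))-a' .
\end{align*}
Hence $\rho_*+\tau\lambda c-a'\in\Lambda_m$.

Apply Lemma~\ref{lem:fine} to $w=(v,\lambda c)\in\R^{2d}$. As $v$ is rational, $V(w)=\{0\}\times W$. So for $u\in W$ there are elements $(a,a',\tau)\in D_{2d}$ with $(\tau v-a,\ \tau\lambda c-a')$ arbitrarily close to $(0,u)$. The vectors $\tau v-a$ belong to a discrete group, so they vanish once the approximation is close enough. Therefore $\rho_*+u\in\Lambda_m$.
\end{proof}

\subsection{Meeting an edge}

The diagram of a finite configuration is contained in a pyramid whose edges carry non-zero values. At a large scale, each good site is the origin of a copy of the initial part of this pyramid. A hyperplane of offsets is enough to bring the curve onto an edge of one of these copies.

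\begin{proof}[Proof of Proposition~\ref{prop:steady}]
Let $v$ be the limit velocity. It lies in $[1/3,2/3]^d$. Take $W$ from Proposition~\ref{prop:hyperplane}, and choose $\ell\in\R^d$ with $\sum_i|\ell_i|=1$ and $\ell^\perp\subset W$. Define $\omega\in\{0,1\}^d$ by $\omega_i=1$ if and only if $\ell_i>0$. Then
\begin{equation}\label{eq:transverse}
\ell\cdot(\omega-v)\geq1/3 .
\end{equation}

Let $g\neq0$ be a finite configuration, supported in $[-A,A]^d$ with $A\geq1$, and choose $q=p^m\geq30A$. Take a real linear form which is injective on $\Z^d$ and whose $i$-th coefficient is positive exactly when $\omega_i=1$. Its maximum on the support of $f$ is attained only at $\omega$, and its maximum on the support of $g$ only at some point $z$. So for every $j\geq0$, the coefficient of $X^{z+j\omega}$ in $gf^j$ is $g_z\neq0$.

By \eqref{eq:frob},
\[
gf^{qt+j}=\sum_a\ \prod_{i=1}^d\binom t{a_i}\,X^{qa}\,gf^j .
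\]
If $j\leq q/2$, the support of $gf^j$ has diameter at most $2A+j<q$, so the terms of this sum have disjoint supports. Consequently the diagram of $g$ is non-zero at every site
\begin{equation}\label{eq:edge}
(qa+z+j\omega,\ qt+j),\qquad (a,t)\text{ good},\quad0\leq j\leq q/2 .
\end{equation}

Choose $y$ with $|y|=1/10$ and $\ell\cdot y=1/10$, and let $\rho_*$ be given by Proposition~\ref{prop:hyperplane}. Then $1/15\leq\ell\cdot\rho_*\leq2/15$, while $|\ell\cdot z|\leq q/30$. With \eqref{eq:transverse}, this shows that
\[
\theta=\frac{q\,\ell\cdot\rho_*-\ell\cdot z}{\ell\cdot(\omega-v)}
\]
lies in $[0,q/2]$. The vector $\rho=\bigl(z+\theta(\omega-v)\bigr)/q$ satisfies $\ell\cdot\rho=\ell\cdot\rho_*$, so it belongs to $\rho_*+W\subset\Lambda_m$. There are thus good sites $(a_n,t_n)$ with $t_n\to\infty$ and
\[
\gamma(qt_n)-qa_n\longrightarrow z+\theta(\omega-v).
\]
Put $j=\lfloor\theta\rfloor$. Since $\gamma'\to v$,
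\[
\gamma(qt_n+j)-(qa_n+z+j\omega)\longrightarrow(\theta-j)(\omega-v),
\]
and this limit has norm at most $2/3$. For large $n$, the corresponding site \eqref{eq:edge} lies in the tube of radius $1$.
\end{proof}

\section{Pre-expansive dynamics along lines and algebraic curves}
\label{sec:all}

\subsection{Changing the frame}

Steady curves have velocities in a very small ball. Taking a power of $F$ enlarges this ball, and composing with a translation centres it near the origin. Given $M>0$, choose an integer $k\geq(M+2)/\delta$ and a vector $u\in\Z^d$ with $|u-kv_0|\leq1$. Let $G$ be the linear CA of polynomial $X^{-u}f^k$.

\begin{prop}\label{prop:G}
$G$ is pre-expansive along every admissible curve whose limit velocity has norm at most $M$.
\end{prop}

\begin{proof}
Let $\gamma$ be such a curve, with limit velocity $v$. After replacing an initial part of $\gamma$ by a tangent segment, which does not change its class, we may assume that it is $C^1$ with $|\gamma'|\leq M+1$ everywhere. Put
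\[
\Gamma(t)=\gamma(t/k)+tu/k .
\]
Then $|\Gamma'-v_0|\leq(M+2)/k\leq\delta$, so $\Gamma$ is steady. Its limit velocity $(v+u)/k$ has the same irrationality as $v$, and in case (b) the vector $c$ is only multiplied by $k^{\beta-1}$. So $\Gamma$ is admissible.

Let $g\neq0$ be finite. By Proposition~\ref{prop:steady}, $F^t(g)_a\neq0$ for some site with $|a-\Gamma(t)|\leq1$. Put $n=\lfloor t/k\rfloor$. Since $F$ has radius $1$, there is a cell $a'$ with $|a'-a|\leq k$ and $F^{kn}(g)_{a'}\neq0$. Then $G^n(g)$ is non-zero at $a'-nu$, and
\[
|a'-nu-\gamma(n)|=|a'-\Gamma(kn)|\leq2k+1,
\]
because $|\Gamma'|\leq1$. The radius $2k+1$ does not depend on $g$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}, positive assertions]
If $\irr(v)\geq d-1$, then $\gamma_v$ is admissible, and Proposition~\ref{prop:G} gives the first assertion.

Now let $d=2$, and let $\gamma$ be algebraic with $\limsup|\gamma(t)|/t\leq M$. For large $t$, a semialgebraic function is the sum of a convergent Puiseux series in $1/t$, which may be differentiated term by term. By the growth bound, no power of $t$ with exponent greater than $1$ occurs. Hence $\gamma'$ has a limit $v$, and $|v|\leq M$.

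If $v\notin\Q^2$, then $\gamma$ is admissible of type (a). If $v\in\Q^2$ and $\gamma\nsim\gamma_v$, the leading term of $\gamma-\gamma_v$ is $t^\alpha c_0$ with $0<\alpha<1$ and $c_0\neq0$. Then $\gamma$ is admissible of type (b), with $\beta=1-\alpha$ and $c=\alpha c_0$. In both cases Proposition~\ref{prop:G} applies.
\end{proof}

Proposition~\ref{prop:G} also provides parabolas in every dimension, along which the speed of the observer tends to zero.

\begin{corollary}
If the coordinates of $c\in\R^d$ span a $\Q$-vector space of dimension at least $d-1$, then $G$ is pre-expansive along $t\mapsto t^\alpha c$ for every $\alpha\in(0,1)$.
\end{corollary}

\section{Pre-expansive dynamics: constraints and negative results}
\label{sec:negative}

The next proposition gives the remaining assertions of Theorem~\ref{thm:main}. The case $v=0$ is the theorem of Gajardo, Nesme and Theyssier \cite{GNT}. We use their idea of combining the Cayley--Hamilton theorem with the Frobenius map, so that few conditions determine all that the observer sees.

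\begin{prop}\label{prop:negative}
If $\irr(v)\leq d-2$, no Abelian CA of dimension $d$ is pre-expansive along $\gamma_v$.
\end{prop}

\begin{proof}
In this proof, $p$ denotes any prime dividing the order of the alphabet. The configurations whose values are killed by $p$ form an invariant subgroup, and it suffices to work in it. So we may assume that the alphabet is $\Fp^n$ with $n\geq1$. The CA then acts on finite configurations by an $n\times n$ matrix $P$ of Laurent polynomials.

Fix $R$, and let $T$ be the tube of radius $R$. There are independent vectors $\ell_1,\ell_2\in\Z^d$ with $c_i=\ell_i\cdot v\in\Z$. The two integer forms $\ell_i\cdot a-c_it$ are bounded on $T$. Hence $T$ lies in finitely many cosets of a subgroup of $\Z^{d+1}$ of rank $d-1$. If $q$ is a power of $p$, it follows that $T$ meets $O(q^{d-1})$ classes modulo $q\Z^{d+1}$. Here and below, the constants do not depend on $q$.

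By the Cayley--Hamilton theorem, for each $j\geq0$ there are Laurent polynomials $c_{j,i}$ with $P^j=\sum_{i<n}c_{j,i}P^i$. The terms of this sum commute, so raising it to the power $q$ gives
\[
P^{qj+t_0}=\sum_{i<n}c_{j,i}(X_1^q,\dots,X_d^q)\,P^{qi+t_0}\qquad(0\leq t_0<q).
\]
Thus the value of a diagram at any site is a linear combination of its values at sites which are congruent to it modulo $q$ and have time less than $nq$.

Consider the configurations $g$ supported in $\{0,\dots,q-1\}^d$. They form a space of dimension $nq^d$. Before time $nq$, their diagrams vanish outside a box of side $O(q)$, which contains $O(1)$ sites of each class modulo $q$. Require the diagram of $g$ to vanish at all sites of this box whose class meets $T$. These are $O(q^{d-1})$ linear conditions, so for large $q$ they have a solution $g\neq0$. By the previous paragraph, the diagram of $g$ vanishes on all of $T$.
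\end{proof}

For $d=2$, the condition $\irr(v)\leq d-2$ means $v\in\Q^2$. The proof of Theorem~\ref{thm:main} is therefore complete. Since $M$ is arbitrary, we also obtain:

\begin{corollary}
Let $d\geq2$ and $v\in\R^d$. There is an Abelian CA which is pre-expansive along $\gamma_v$ if and only if $1,v_1,\dots,v_d$ span a $\Q$-vector space of dimension at least $d$.
\end{corollary}

\section{Future directions}

\begin{itemize}
\item By Proposition~\ref{prop:negative}, a CA on a full shift over $\Z^2$ which is pre-expansive along a rational direction cannot be Abelian. Whether one exists is the question of \cite{GNT} mentioned in the introduction.
\item Lemma~\ref{lem:slack} needs room inside a digit, so our prime is large. Is there an example with two states? Is there a reversible one?
\item For $d\geq3$, Definition~\ref{def:adm} does not cover algebraic curves in which several terms of the expansion are needed to remove the rational relations. We expect that $G$ is pre-expansive along such a curve, of speed at most $M$, unless the curve stays at bounded distance from a rational subspace of codimension two in space-time.
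\item We have described the pre-expansive directions of $F$ near $v_0$, and those of $G$ in a prescribed ball. Their description in the whole light cone may depend on finer properties of the base $p$ expansion of the direction.
\end{itemize}

\end{document}
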